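\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\m}{\mathfrak m}
\newcommand{\x}{\mathbf x}
\newcommand{\R}{\mathcal R}
\newcommand{\Rmod}{\mathcal R\text{-}\mathrm{mod}}
\DeclareMathOperator{\mt}{mt}

\begin{document}
\title[Right simple singularities: a short proof and a correction]{Right simple singularities in positive characteristic: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification of right simple singularities $f\in K[[x_1,\ldots,x_n]]$ over an algebraically closed field of characteristic $p>0$. For $p>2$ they are the ADE-singularities with Milnor number $\mu<p$. This is the theorem of Greuel and Nguyen, except for four cases in which their statement is false: $E_6$, $E_7$ for $p=5$ and $E_7$, $E_8$ for $p=7$ are not right simple. The proof rests on one dimension count for the orbits of the right group. The same count shows in a few lines that a univariate power series has right modality $[\mu/p]$.
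\end{abstract}
\maketitle

\section{Introduction}
We determine the isolated singularities $f\in K[[x_1,\ldots,x_n]]$ near which only finitely many right equivalence classes occur, the so-called right simple singularities. Throughout, $K$ is algebraically closed of characteristic $p>0$. Over $\mathbb C$ the answer is Arnol'd's ADE-list \cite{Arn72}. For $p>0$ the analogous problem for contact equivalence was solved by Greuel and Kr\"oning \cite{GK90}. Right equivalence was treated by Greuel and Nguyen \cite[Thms.~3.1--3.3]{GN16}, who discovered that only finitely many ADE-singularities remain simple.

Their theorem needs a correction. The table in \cite[Thm.~3.2]{GN16}, repeated in \cite[Thm.~3.4]{Gre17}, admits $E_6$ and $E_7$ for $p>3$ and $E_8$ for $p>5$. The correct conditions are $p>5$ for $E_6$ and $p>7$ for $E_7$ and $E_8$. For instance, if $p=5$ the family
$$x^3+(y^2+tx)^2$$
deforms $E_6$ into $A_5$, which is not right simple. We disprove the four faulty entries and prove all other assertions of the three theorems, for every $n$ and $p$. This includes the formula $[\mu/p]$ for the modality in one variable, for which \cite{GN16} refers to Nguyen's classification of univariate series \cite{Ng12}.

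The proof in \cite{GN16} reduces to fewer variables by showing that adding a square preserves the modality. This uses the uniqueness part of the splitting lemma and a theory of complete unfoldings, built on versal deformations and nested Artin approximation. We need none of this, nor the normal forms of \cite{Ng12}. In Section 2 we show that the orbit of $f$ has codimension $\mu+n-1$. This gives a necessary condition for simplicity which is an inclusion in an ideal, so superfluous variables are removed by setting them equal to zero. In Section 3 we obtain the classification from this condition, one elimination lemma and two explicit deformations. Apart from textbook algebra and algebraic geometry we quote only the finite determinacy theorem, on which the definition of modality is based.

Several ingredients are known. The elimination lemma and the division into cases are Arnol'd's \cite{Arn72}, \cite{AGV85}; see \cite{BGM11} for positive characteristic. Our two deformations come from the classical adjacencies $D_k\to A_{k-1}$ and $E_7\to A_6$. Counting forms of lowest degree is also used in \cite[Prop.~2.18]{GN16}, and coordinate changes with increments in the Jacobian ideal go back to Samuel \cite{Sam56}. Greuel and Pham \cite{GP17} pointed out that the separability of orbit maps cannot be taken for granted: it fails for the contact group, and they found no counterexample for the right group. The closest work to Section 2 is that of Svoray \cite{Svo26}, who treats the separability of high jet orbits, obtains moduli from $p$-th powers, and proves by means of a finite flat cover that the right modality equals the dimension of the $\mu$-constant stratum. We do not use these results, and we claim no priority for Proposition \ref{orbit}.

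\section{Modality}
Let $\m$ be the maximal ideal of $K[[\x]]=K[[x_1,\ldots,x_n]]$, and for $c\le n$ let $\m_c$ be that of $K[[x_1,\ldots,x_c]]$. For $f\in\m$ we write $\mt(f)$ for the multiplicity, $j(f)$ for the ideal generated by the partials $\partial_if$, and $\mu(f)=\dim_K K[[\x]]/j(f)$. We write $f\sim_r g$ if a $K$-automorphism of $K[[\x]]$ takes $f$ to $g$.

\subsection{Right modality}
Let $j^k\colon\m\to J_k:=\m/\m^{k+1}$ be the projection.\footnote{The constant term is invariant under coordinate changes, so it is kept equal to zero, as in \cite{Ng12} and in the unfoldings of \cite{GN16}.} The $k$-jets of automorphisms form a connected algebraic group $\R_k$, which is an open subset of $(J_k)^n$ and acts on $J_k$ by substitution. Its orbits are smooth, irreducible and locally closed \cite[I.1.8]{Bor91}. A subset of $\m$ is called \emph{open} if it is a union of preimages of Zariski open subsets of the spaces $J_k$.

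\begin{definition}\label{def}
For $U\subset J_k$ open, let $U(d)$ be the set of points of $U$ whose orbit has dimension $d$, and put
$$\Rmod(U):=\max\{\dim U(d)-d\mid U(d)\ne\emptyset\}.$$
Let $f\in\m$ with $\mu(f)<\infty$ and let $k\ge\max\{1,2\mu(f)\}$. The \emph{right modality} $\Rmod(f)$ is the minimum of $\Rmod(U)$ over the open neighbourhoods $U$ of $j^kf$. We call $f$ \emph{right simple} if $\mu(f)<\infty$ and $\Rmod(f)=0$.
\end{definition}

This agrees with \cite[Def.~2.3]{GN16}, and $\Rmod(U)=0$ means that $U$ meets only finitely many orbits (Section \ref{a1}). All arguments below apply to every admissible $k$.

\begin{lemma}\label{open}
A series $f\in\m$ with $\mu(f)<\infty$ is right simple if and only if some open neighbourhood of $f$ in $\m$ meets only finitely many right equivalence classes. Hence the set of right simple series is open and invariant under right equivalence.
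\end{lemma}

\begin{proof}
The finite determinacy theorem \cite[Cor.~1]{BGM12} says that if $g\in\m^2$ and $2\mu(g)\le k$, then every series with the same $k$-jet as $g$ is right equivalent to $g$. Moreover $g\sim_r x_1$ for $g\in\m\setminus\m^2$. So if a neighbourhood $U$ of $j^kf$ meets finitely many orbits, then $\{g\mid j^kg\in U,\ \mu(g)\le\mu(f)\}$ meets finitely many classes. This set is open by Lemma \ref{semi}. The converse holds since $j^k$ is open and maps classes to orbits.
\end{proof}

In particular, if $f_t\in\m$ depends polynomially on $t$ and no $f_t$ with $t\neq0$ is right simple, then $f_0$ is not right simple.

\subsection{Orbits of the right group}

\begin{proposition}\label{orbit}
Let $f\in\m^2$ with $\mu:=\mu(f)<\infty$ and let $k\ge2\mu$. The orbit $O$ of $j^kf$ has codimension $\mu+n-1$ in $J_k$, and its tangent space at $j^kf$ is $\m\, j(f)/\m^{k+1}$.
\end{proposition}

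\begin{proof}
Put $I=j(f)$. Then $\m^\mu\subset I\subset\m$, so $\m^{k+1}\subset I^2\subset\m I$. The $n$ partials generate an $\m$-primary ideal. They therefore form a regular sequence, and $I/I^2$ is free of rank $n$ over $K[[\x]]/I$ \cite[Thms.~16.2, 17.4]{Mat86}. Thus
$$\dim\m/I=\mu-1,\qquad \dim \m/\m I=\mu+n-1,\qquad \dim\m/I^2=(n+1)\mu-1.$$
Let $H\subset\R_k$ be the set of jets of automorphisms $x_i\mapsto x_i+\eta_i$ with all $\eta_i\in I$. It contains the identity and is open in an affine subspace of codimension $n(\mu-1)$ of $(J_k)^n$. By Taylor's formula,
$$f(\x+\eta)-f(\x)\in\sum_i\eta_i\,\partial_if+\langle\eta_1,\ldots,\eta_n\rangle^2\subset I^2 .$$
So the orbit map sends $H$ into $j^kf+I^2/\m^{k+1}$. The fibre of this restricted map over $j^kf$ is non-empty, hence of dimension at least $\dim H-\dim I^2/\m^{k+1}$. Since this fibre lies in the stabilizer,
$$\dim O\le n(\mu-1)+\dim I^2/\m^{k+1}=\dim J_k-(\mu+n-1)=\dim \m I/\m^{k+1}.$$
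On the other hand, the tangent space of the smooth variety $O$ contains the image of the differential of the orbit map, which is $\m I/\m^{k+1}$. Both claims follow.
\end{proof}

\begin{corollary}\label{test}
Let $f=h+q$ be right simple, where $h\in\m_c^2$ and $q$ is a quadratic form in $x_{c+1},\ldots,x_n$. Then for every linear subspace $V\subset\m_c^2$ there is a $g\in h+V$ such that
$$V\subset\m_c\,j(g)\quad\text{in } K[[x_1,\ldots,x_c]].$$
\end{corollary}

\begin{proof}
Let $k\ge2\mu(f)$. Choose an open neighbourhood $U$ of $j^kf$ which meets finitely many orbits and over which $\mu\le\mu(f)$. As the affine space $j^k(f+V)$ is irreducible, one of these orbits contains a non-empty open subset of it. Take $g\in h+V$ with $j^k(g+q)$ in this subset. Comparing tangent spaces at this point, we get $V\subset\m\,j(g+q)$ from Proposition \ref{orbit}. Now set $x_{c+1}=\ldots=x_n=0$.
\end{proof}

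\section{Classification of right simple singularities}
The series in $\m\setminus\m^2$ form a single open class, so only $f\in\m^2$ has to be considered.

\begin{theorem}\label{thm1}
Let $f\in\m^2\subset K[[x]]$ be univariate with $\mu:=\mu(f)<\infty$. Then $\Rmod(f)=[\mu/p]$, where $[\,\cdot\,]$ denotes the integer part. Thus $f$ is right simple exactly when $\mu<p$, and in this case $f\sim_r x^{\mu+1}$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $p>2$ and $n\ge2$. Then $f\in\m^2$ is right simple if and only if
$$f\sim_r h(x_1,x_2)+x_3^2+\ldots+x_n^2$$
for some $h(x,y)$ in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|}
\hline
Name & Normal form & Condition\\ \hline
$A_k$ & $x^2+y^{k+1}$ & $1\le k\le p-2$\\ \hline
$D_k$ & $x^2y+y^{k-1}$ & $4\le k<p$\\ \hline
$E_6$ & $x^3+y^4$ & $p>5$\\ \hline
$E_7$ & $x^3+xy^3$ & $p>7$\\ \hline
$E_8$ & $x^3+y^5$ & $p>7$\\ \hline
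\end{tabular}
\end{center}
\end{theorem}

\begin{theorem}\label{thm3}
Let $p=2$. Then $f\in\m^2$ is right simple if and only if $n$ is even and $f\sim_r x_1x_2+x_3x_4+\ldots+x_{n-1}x_n$.
\end{theorem}

In each row of the table the index is the Milnor number. The theorems therefore imply:

\begin{corollary}
A right simple singularity has $\mu<p$. For fixed $n$ and $p$, the right simple singularities form finitely many right equivalence classes.
\end{corollary}

\begin{remark}
Theorem \ref{thm2} differs from \cite[Thm.~3.2]{GN16} by the absence of $E_6,E_7$ for $p=5$ and of $E_7,E_8$ for $p=7$. Their simplicity is asserted in \cite[Prop.~3.7(ii),(iii)]{GN16}. We shall see that they deform into singularities $x^2+a(y)$ with $\mt(a)\ge p$, which are not right simple, also according to \cite[Prop.~3.6]{GN16}. After the correction, the restriction on $p$ in every row says that $p$ does not divide the order of the corresponding Weyl group.
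\end{remark}

\subsection{Univariate singularities}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $k\ge2\mu$ and let $U$ be any open neighbourhood of $j^kf$ over which the Milnor number is at most $\mu$. For $\nu\le\mu$, a series $\sum a_ix^i$ has Milnor number $\ge\nu$ if and only if $a_i=0$ for all $i\le\nu$ prime to $p$. Hence the set $U_\nu\subset U$ where the Milnor number equals $\nu$ is open in a linear subspace of codimension $\nu-[\nu/p]$. The orbits meeting $U_\nu$ have codimension $\nu$, by Proposition \ref{orbit} for $\nu>0$ and trivially for $\nu=0$. Since $j^kf\in U_\mu$, we obtain
$$\Rmod(U)=\max\{[\nu/p]\mid U_\nu\neq\emptyset\}=[\mu/p].$$
If $\mu<p$ then $m:=\mt(f)<p$, because $f\in\langle x^p\rangle$ implies $f'\in\langle x^p\rangle$. So $m=\mu+1$, the unit $f/x^m$ has an $m$-th root, and $f\sim_r x^m$.
\end{proof}

\subsection{Normal forms}
Give the variables $x_i$ positive integer weights $w_i$.

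\begin{lemma}[Arnol'd]\label{elim}
Let $f=f_0+(\text{terms of weight}>d)$ with $f_0\in\m^2$ weighted homogeneous of weight $d$. Let $B$ be a set of monomials such that each monomial of weight $>d$ lies in $B$ or in $j(f_0)$. Then $f\sim_r f_0+b$, where all monomials of $b$ lie in $B$ and have weight $>d$.
\end{lemma}

\begin{proof}
Let $e>d$ and assume that all monomials of $f-f_0$ of weight $<e$ lie in $B$. The terms of weight $e$ outside $B$ add up to $\sum a_i\partial_if_0$ with $a_i$ weighted homogeneous of weight $w_i+e-d$. The substitution $x_i\mapsto x_i-a_i$ removes these terms, and otherwise alters only terms of weight $>e$. Do this for $e=d+1,d+2,\ldots$ The composite converges. It is an automorphism, since it induces the identity on the graded ring of the weight filtration.
\end{proof}

The \emph{Hessian} of $f$ is the matrix $(\partial_i\partial_jf(0))$. For $p>2$ and $h\in K[[x_1,\ldots,x_c]]$ put
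$$\tilde h:=h+x_{c+1}^2+\ldots+x_n^2 .$$
Then $\mu(\tilde h)=\mu(h)$, and the class of $\tilde h$ depends only on the class of $h$. Let the Hessian of $f\in\m^2$ have rank $n-c$. Diagonalize the quadratic part of $f$ and apply Lemma \ref{elim} with all $w_i=1$ and $B$ the set of monomials in $x_1,\ldots,x_c$. This gives
\begin{equation}\label{split}
f\sim_r\tilde h\quad\text{for some } h\in\m_c^3 .
\end{equation}
For $c=2$ we write $x,y$ instead of $x_1,x_2$. A \emph{cube} is the third power of a linear form, possibly zero.

\begin{lemma}\label{list}
Let $p>3$ and let $h\in\m_2^3$ have cubic part $h_3$.
\begin{itemize}
\item[(i)] If $h_3$ is not a cube, then $h\sim_r x^2y+a(y)$ with $3\le m:=\mt(a)\le\infty$, and $\mu(h)\ge m+1$. If $m<p$, then $h\sim_r D_{m+1}$.
\item[(ii)] Let $p>5$ and $h_3=x^3$. Then $h\sim_r E_6$, $E_7$ or $E_8$ according as $y^4$, $xy^3$ or $y^5$ is the first of these three monomials to occur in $h$. If none occurs, then $h\in\langle x,y^2\rangle^3$.
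\item[(iii)] If $h\in\m_2^4$ or $h\in\langle x,y^2\rangle^3$, then $\mu(h)\ge9$.
\end{itemize}
\end{lemma}

\begin{proof}
In each row of the following table, where $3\le m<p$ in the first row and $p>5$ in the others, every monomial of weight $>d$ is a multiple of one in the last column. By Lemma \ref{elim} with $B=\emptyset$, adding terms of weight $>d$ does not change the class of $f_0$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|l|}
\hline
$f_0$ & weights of $x,y$ & $d$ & monomials in $j(f_0)$\\ \hline
$x^2y+y^m$ & $m-1,\ 2$ & $2m$ & $x^3,\ xy,\ y^m$\\
$x^3+y^4$ & $4,\ 3$ & $12$ & $x^2,\ y^3$\\
$x^3+xy^3$ & $3,\ 2$ & $9$ & $x^3,\ xy^2,\ y^5$\\
$x^3+y^5$ & $5,\ 3$ & $15$ & $x^2,\ y^4$\\ \hline
\end{tabular}
\end{center}

(i) After a linear change, $h_3=x^2y+y^3$ or $h_3=x^2y$. In the first case $h\sim_r h_3$ by the first row. In the second, $j(h_3)=\langle x^2,xy\rangle$, and Lemma \ref{elim} with weights $1,1$ and $B=\{y^i\}$ gives $h\sim_r x^2y+a(y)$. We have
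$$\mu(h)=\dim K[[x,y]]/\langle xy,\,x^2+a'\rangle=\mt(a')+2\ge m+1.$$
If $m<p$, rescale $x$ and $y$ and use the first row.

(ii) Rescale $y$ so that the first monomial which occurs has coefficient $1$, and use the corresponding row. All further terms of $h$ have weight $>d$. The last claim holds because $y^4,xy^3,y^5$ are the only monomials of degree $\ge4$ outside $\langle x,y^2\rangle^3$.

(iii) The ideal $\m_2^5$ has colength $15$. If $h\in\m_2^4$, then modulo this ideal $j(h)$ is spanned by the six products of $h_x,h_y$ with $1,x,y$. The ideal $\langle x,y^2\rangle^3$ has colength $12$. If it contains $h$, then modulo this ideal $j(h)$ is spanned by $h_x,\ yh_x,\ h_y$.
\end{proof}

\subsection{Right simple singularities in characteristic $>2$}
In this subsection $p>2$ and $n\ge2$.

\begin{proposition}\label{bad}
Let $h\in K[[x_1,\ldots,x_c]]$ lie in one of the following ideals $V$. Then $\tilde h$ is not right simple.
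\begin{itemize}
\item[(i)] $V=\m_1^p$, with $c=1$;
\item[(ii)] $V=\m_c^3$ with $c\ge3$, or $V=\m_2^4$ with $c=2$;
\item[(iii)] $V=\langle x,y^2\rangle^3$, with $c=2$.
\end{itemize}
\end{proposition}

\begin{proof}
Otherwise Corollary \ref{test} gives $g\in V$ with $V\subset\m_c\,j(g)$.

(i) This is impossible, since $\m_1\,j(g)\subset\m_1^{p+1}$.

(ii) Write $V=\m_c^d$ and let $g_d$ be the part of $g$ of degree $d$. The $c^2$ forms $x_i\partial_jg_d$ must span all forms of degree $d$. But the cubics have dimension $\binom{c+2}{3}>c^2$ for $c\ge3$, and the binary quartics have dimension $5>4$.

(iii) Give $x,y$ the weights $2,1$, so that $V$ consists of the series whose terms have weight $\ge6$. Compute modulo terms of weight $\ge7$. Then $V$ has the basis $x^3,x^2y^2,xy^4,y^6$, while $\m_2\,j(g)$ is spanned by $yg_x,\ y^2g_x,\ xg_x,\ yg_y$. So these four elements also form a basis of $V$. But $yg_x\in V$ forces all terms of $g_x$ to have weight $\ge5$, and then $xg_x\equiv0$, a contradiction.
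\end{proof}

\begin{proposition}\label{adj}
Let $h\in K[[x,y]]$ and $r=(p-1)/2$. Then $\tilde h$ is not right simple if
\begin{itemize}
\item[(i)] $h=b^2y^{p-1}+(\text{terms of weight}\ge p)$, where $b\in K$ and $x,y$ have weights $r,1$; or if
\item[(ii)] $p=7$ and $h$ is $E_7$ or $E_8$.
\end{itemize}
\end{proposition}

\begin{proof}
It suffices to find a family $h_t$, polynomial in $t$ and with $h_0\sim_r h$, such that for each $t\ne0$ there are coordinates $u,y$, of weights $r,1$, with
\begin{equation}\label{target}
h_t=\lambda u^2+(\text{terms of weight}\ge p),\qquad\lambda\in K^*.
\end{equation}
Indeed, Lemma \ref{elim} then gives $h_t\sim_r u^2+a(y)$ with $a\in\langle y^p\rangle$. So $\tilde h_t$ is not right simple for $t\neq 0$ by Proposition \ref{bad}(i), and neither is $\tilde h$ by Lemma \ref{open}.

(i) Take $u=tx+by^r$ and $h_t=u^2+(h-b^2y^{p-1})$. Since $x=(u-by^r)/t$ has weight $r$, \eqref{target} holds.

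(ii) For $E_7\sim_r x^3-2xy^3$ take
$$h_t=x^3+2xy(tx-y^2)+t(tx-y^2)^2,\qquad u=t(tx-y^2)+xy .$$
Expanding gives
$$t^2h_t=tu^2+x^2u-x^3y .$$
Here $u,y$ have weights $3,1$, and all terms of $x=(u+ty^2)/(t^2+y)$ have weight $\ge2$. So all terms of $x^2u-x^3y$ have weight $\ge7$, and \eqref{target} holds. The claim for $E_8$ follows from Lemma \ref{open}, since $x^3+y^5+txy^3\sim_r E_7$ for $t\ne0$ by Lemma \ref{list}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $f$ be right simple and write $f\sim_r\tilde h$ as in \eqref{split}. By Proposition \ref{bad}(ii), $c\le2$. If $c=0$ we have $A_1$. If $c=1$, then $m=\mt(h)<p$ by Proposition \ref{bad}(i), and we have $A_{m-1}$ by Theorem \ref{thm1}.

Let $c=2$. Then $h_3\ne0$ by Proposition \ref{bad}(ii). Also $p>3$, since for $p=3$ Proposition \ref{adj}(i) covers all of $\m_2^3$. If $h_3$ is not a cube, we may assume $h=x^2y+a(y)$. Proposition \ref{adj}(i) shows that $m=\mt(a)<p-1$, so $h\sim_r D_{m+1}$ with $m+1<p$ by Lemma \ref{list}(i). Otherwise we may assume $h_3=x^3$. For $p=5$ every such $h$ is covered by Proposition \ref{adj}(i), so $p>5$. By Lemma \ref{list}(ii) and Proposition \ref{bad}(iii), $h$ is equivalent to $E_6$, $E_7$ or $E_8$. The last two are excluded for $p=7$ by Proposition \ref{adj}(ii).

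For the converse, let $Z$ be the set of $g\in\m^2$ for which the kernel of the Hessian contains a plane $P$ on which the cubic part of $g$ is a cube. The pairs $(j^3g,P)$ with this property form a closed subset of $J_3\times\mathrm{Gr}(2,n)$. As the Grassmannian is complete, $Z$ is closed. It is invariant under right equivalence: this is clear for linear changes, and a change tangent to the identity alters the cubic part by a form vanishing on the kernel of the Hessian.

Now let $f$ be one of the listed normal forms, so that $\mu(f)<p$. Let $W$ be the set of $g\in\m$ such that $\mu(g)\le\mu(f)$, the Hessian of $g$ has rank $\ge n-2$ and, if $f$ is of type $A$ or $D$, $g\notin Z$. This is an open neighbourhood of $f$. By Lemma \ref{open} it is enough to show that $W\cap\m^2$ meets finitely many classes.

Write $g\in W\cap\m^2$ as $g\sim_r\tilde h$ with $h\in\m_c^3$. Then $c\le2$ and $\mu(h)<p$. If $c\le1$, then $g$ is of type $A_{\mu(h)}$ by Theorem \ref{thm1}. Let $c=2$. Then $j(h)\subset\m_2^2$, so $p>\mu(h)\ge3$ and Lemma \ref{list} applies. If $h_3$ is not a cube, part (i) gives $h\sim_r D_{m+1}$ with $m+1<p$. If $h_3$ is a cube, then $g\in Z$, so $f$ is of type $E$. Hence $p>5$ and $\mu(h)\le8$, and parts (ii) and (iii) show that $h$ is equivalent to $E_6$, $E_7$ or $E_8$.
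\end{proof}

\subsection{Right simple singularities in characteristic $2$}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that the Hessian of $f$ is degenerate, and choose linear coordinates in which its first column is zero. Then each $\partial_if$ vanishes to order $\ge2$ on the $x_1$-axis, so $x_1^2\notin\m\,j(f)$. Since $j(f+tx_1^2)=j(f)$ for all $t$, Corollary \ref{test} with $c=n$ and $V=Kx_1^2$ shows that $f$ is not right simple.

Suppose that the Hessian is non-degenerate. It is alternating, so $n$ is even. In a symplectic basis the quadratic part $f_0$ of $f$ is a sum of binary forms $ax^2+xy+by^2$ in disjoint pairs of variables, each of which is a product of two independent linear forms. So we may assume $f_0=x_1x_2+\ldots+x_{n-1}x_n$. Then $j(f_0)=\m$, and $f\sim_r f_0$ by Lemma \ref{elim}. Thus the open set of all $g\in\m$ with non-degenerate Hessian meets only the classes of $f_0$ and $x_1$, and $f$ is right simple by Lemma \ref{open}.
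\end{proof}

\appendix
\section{}
\subsection{The definition of modality}\label{a1}
In \cite[Def.~2.1]{GN16} one divides $J_k$ into finitely many invariant locally closed subsets $X_i$ with geometric quotients $p_i\colon X_i\to X_i/\R_k$, and the modality of $U$ is $\max_i\dim p_i(U\cap X_i)$. This number is zero if and only if $U$ meets finitely many orbits. The non-empty fibres of $p_i$ on $U(d)\cap X_i$ are open subsets of irreducible orbits of dimension $d$. Hence
$$\dim p_i(U(d)\cap X_i)=\dim(U(d)\cap X_i)-d$$
whenever this set is non-empty. Taking the maximum over $i$ and $d$ gives Definition \ref{def}.

\subsection{The Milnor number}

\begin{lemma}\label{semi}
For $\nu\ge0$, the inequality $\mu(g)\le\nu$ is a Zariski open condition on $j^{\nu+1}g$, and it implies $\m^\nu\subset j(g)$.
\end{lemma}

\begin{proof}
By Nakayama's lemma the ideals $j(g)+\m^i$, $i\geq 0$, decrease strictly as long as they differ from $j(g)$. This gives the inclusion, and shows that $\mu(g)\le\nu$ if and only if $j(g)+\m^{\nu+1}$ has colength at most $\nu$. The latter is a lower bound on the rank of a matrix whose entries are linear in $j^{\nu+1}g$.
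\end{proof}

\end{document}
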